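\documentclass[prd,nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Distinguishing horizons from naked singularities with a test gyroscope
in arbitrary stationary axisymmetric electrovacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakraborty et al.\ proposed that a black hole (BH) can be told from a naked
singularity (NS) by the divergence, in all directions of approach, of the spin
precession frequency $\Omega_p$ of a gyroscope carried by a stationary observer.
We show that this divergence is neither necessary nor sufficient for a horizon,
and we replace it by a condition that works without knowledge of the metric. Let
$\vec\alpha$ be the acceleration of the observer, $\vec v$ the velocity relative
to the zero angular momentum observer (ZAMO), and $\ell$ the proper distance to
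the edge of the stationary region. In any stationary axisymmetric vacuum spacetime
with a circular metric, an open piece of the edge is a regular non-degenerate
Killing horizon, away from the axis, if and only if $\Omega_p$ grows at least as
fast as $1/\ell$ and $\vec\Omega_p-\vec\alpha\times\vec v=o(\alpha)$, for a single
non-zero value of $v$. The same is true in Einstein--Maxwell theory if the second
condition is also checked for the ZAMO. No regularity of the edge is assumed, and
an analytic extension through a bifurcate horizon follows from these readings.
We also give a global version, which singles out the Kerr BHs, including the
extremal one, among all non-flat, asymptotically flat vacuum fields with these
symmetries. A Kerr NS fails it on the regular equatorial orbit $r=M$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a compact object is covered by a horizon is a basic question of strong
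gravity, and one would like to answer it by measurements made outside the object.
An observer held on a circular orbit has two natural instruments, a gyroscope and
an accelerometer. We ask whether their readings decide the question when the metric
is not known beforehand.

Following a study of static observers \cite{ckj}, Chakraborty, Kocherlakota, Patil,
Bhattacharyya, Joshi and Kr\'olak \cite{src} computed the precession frequency
$\Omega_p$ for stationary observers in the Kerr spacetime. They found that it
diverges in every direction of approach to a BH, except for the ZAMO, whereas for a
NS it diverges only at the ring. They suggested that the distinction might extend
to all BHs and NSs with symmetries. The test has since been worked out for the
rotating Kiselev metric \cite{rjw}, a Kerr-like metric in dark matter \cite{rjj},
magnetized Kerr \cite{ic}, another rotating NS \cite{zahra} and Kerr--Newman
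\cite{cp}. It has also been noted that the divergence depends on the family of
trajectories used \cite{mn}.

Each of these works starts from an explicit metric whose horizons are already
known. To our knowledge, the converse step, from the readings to the existence of a
horizon, has not been established. The BH uniqueness theorems do not supply it.
Their recent forms allow several horizon components \cite{hkwx1,hkwx2,hlz} or
dispense with analyticity \cite{hllz}, but they take regular horizons as a
hypothesis.

In the present article we prove such a converse. The divergence test first has to
be changed, because $\Omega_p$ stays finite at the extremal Kerr horizon and because
some vacuum NSs reproduce the divergence at a horizon, coefficient included. What
characterizes a horizon is the relation
$\vec\Omega_p\simeq\vec\alpha\times\vec v$ between the two instruments.
Theorem~\ref{T1} states that this relation, with a lower bound on the growth of
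$\Omega_p$, is necessary and sufficient for a non-degenerate Killing horizon in any
circular stationary axisymmetric electrovacuum. The theorem is local, so it covers
objects distorted by distant matter or immersed in electromagnetic fields.
Theorem~\ref{T2} is a global statement in vacuum which includes the extremal case.

Several ingredients are borrowed. The kinematics of circular orbits is that of
Refs.~\cite{iv,bcj}, and the harmonic map form of the field equations is that of
Ref.~\cite{wein}. Rescaling arguments were applied to stationary spacetimes by
Anderson \cite{and}, and our selection of points follows Perelman \cite{per}. The
last step of Theorem~\ref{T2} is the comparison argument of Mazur \cite{maz}, in the
form given by Weinstein \cite{wein}. An analogous problem, that of recognizing Cauchy
horizons in Gowdy spacetimes, is treated in Ref.~\cite{cl}.

The paper is arranged in the following way. Sec.~\ref{obs} introduces the observers,
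and Sec.~\ref{form} expresses their readings and the field equations in common
variables. Sec.~\ref{lim} gives the behavior at a horizon and the counterexamples to
the divergence test. The local criterion is proved in Sec.~\ref{loc} and the global
one in Sec.~\ref{glob}. We conclude in Sec.~\ref{con}.

\section{Stationary observers in an axisymmetric spacetime}\label{obs}

We consider smooth circular metrics
\begin{equation}
 g=-N^2dt^2+R^2(d\phi-\omega\,dt)^2+h ,\qquad N>0,\quad R>0. \label{metric}
\end{equation}
Here $h$ is a Riemannian metric on a connected oriented surface $\Sigma$ without
boundary, and $N,R,\omega$ are functions on $\Sigma$. Ergoregions are allowed. A
stationary observer sits at a point of $\Sigma$ and moves along
$K=\partial_t+\Omega\,\partial_\phi$, with $\Omega$ between
$\Omega_\pm=\omega\pm N/R$. Its velocity relative to the ZAMO is
\begin{equation}
 v=\frac{R(\Omega-\omega)}{N}=2q-1,\qquad \gamma^2=\frac1{1-v^2},
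\end{equation}
where $q$ is the parameter of Ref.~\cite{src}, defined by
$\Omega=q\Omega_++(1-q)\Omega_-$. As in that work, limits are taken at fixed $q$.

Let $\bar\Sigma$ be the completion of $\Sigma$ in the proper distance $d$. We call
$\partial\Sigma=\bar\Sigma\setminus\Sigma$ the \emph{edge}, and write $\ell$ for the
distance to it. The edge may contain the rotation axis, horizons, singularities and
artificial cuts. We do not assume that it is a curve, or that $\bar\Sigma$ is
locally compact.

A point $\xi\in\partial\Sigma$ is a \emph{horizon point} if it has a neighborhood
which meets $\Sigma$ in a coordinate half-disc $X>0$, centered at $\xi$, on which
\begin{equation}
 h=\mu^2(dX^2+dZ^2),\qquad N=\kappa X\mu\,(1+X^2f_1),\qquad
 \omega=\Omega_H+X^2f_2 . \label{hor}
\end{equation}
Here $\kappa>0$ and $\Omega_H$ are constants, and $\mu,R,f_1,f_2$ are smooth
functions of $(X^2,Z)$, with $\mu,R>0$, up to $X=0$. This is the standard form of a
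regular non-degenerate Killing horizon away from the axis \cite{carter,mmv}. Indeed,
for $U=-Xe^{-\kappa t}$ and $V=Xe^{\kappa t}$ we have
\begin{equation}
 X^2=-UV,\qquad dX^2-\kappa^2X^2dt^2=-dU\,dV,\qquad
 2\kappa X^2dt=V\,dU-U\,dV . \label{kruskal}
\end{equation}
In the coordinates $(U,V,Z,\phi-\Omega_Ht)$ the metric therefore extends through
$UV=0$, which is a bifurcate Killing horizon with surface gravity $\kappa$. The
extension is analytic if $\mu,R,f_1,f_2$ are analytic.

\section{Precession and acceleration of a test gyroscope: Formalism}\label{form}

\subsection{The residual precession}

Define the following one-forms on $\Sigma$, identified with vectors by means of $h$:
\begin{equation}
 n=d\ln N,\qquad k=d\ln R,\qquad s=\frac{R}{2N}\,d\omega,\qquad
 w=n+k=d\ln W,\quad W=NR .
\end{equation}
With $\theta^0=N\,dt$ and $\theta^1=R(d\phi-\omega\,dt)$, the one-form of $K$ is
$\tilde K=N(-\theta^0+v\theta^1)$, and $K^2=-N^2/\gamma^2$. Differentiating at
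constant $\Omega$ gives
\begin{equation}
 d\tilde K=-2N\left[(n+vs)\wedge\theta^0+(s-vk)\wedge\theta^1\right].
\end{equation}
The acceleration is $\frac12d\ln|K^2|$, and the precession relative to the
corotating frame is $*(\tilde K\wedge d\tilde K)/(2K^2)$. Hence \cite{iv,bcj}
\begin{eqnarray}
 \vec\alpha&=&\gamma^2\left(n+2vs-v^2k\right), \label{acc}\\
 \vec\Omega_p&=&P\times\hat\phi,\qquad
 P=\gamma^2\left[v(n-k)+(1+v^2)s\right], \label{prec}
\end{eqnarray}
where $\hat\phi$ is the azimuthal unit vector in the rest space of the observer and
the overall sign is that of Ref.~\cite{src}. We write $\alpha$ and $\Omega_p$ for
the moduli, and $\vec v=v\hat\phi$. The form $n$ cancels from $P-v\vec\alpha$,
leaving the \emph{residual precession}
\begin{equation}
 \vec\Omega_p-\vec\alpha\times\vec v=Q_v\times\hat\phi,\qquad Q_v=s-vk .
 \label{res}
\end{equation}
In particular, the ZAMO and one moving observer measure $n$, $s=Q_0$ and
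$k=(Q_0-Q_v)/v$.

\subsection{Field equations}

Suppose that Eq.~(\ref{metric}) solves the Einstein--Maxwell equations with zero
cosmological constant. The Maxwell field is taken to be invariant and circular, so
that locally
\begin{equation}
 F=(d\phi-\omega\,dt)\wedge d\psi-*\left[(d\phi-\omega\,dt)\wedge d\chi\right]
 \label{maxw}
\end{equation}
with functions $\chi,\psi$ on $\Sigma$. We recall the reduction along
$\partial_\phi$ (see Ref.~\cite{wein}, and Sec.~2.1 of Ref.~\cite{hkwx2} for the
normalization). Let $\star$ be the Hodge star of $h$. There is a local twist
potential $Y$ with
\begin{equation}
 s=R^{-2}\star\Theta,\qquad \Theta=dY-\psi\,d\chi+\chi\,d\psi . \label{twist}
\end{equation}
The map $\Phi=(R,Y,\chi,\psi)$ takes values in the complex hyperbolic plane, with
metric $G=R^{-2}(dR^2+d\chi^2+d\psi^2)+R^{-4}\Theta^2$ and distance $d_G$. Putting
$e=d\chi/R$ and $b=d\psi/R$, we have
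\begin{equation}
 |d\Phi|^2=|k|^2+|s|^2+|e|^2+|b|^2 .
\end{equation}
The function $W$ is harmonic, and $\Phi$ is a critical point of
$\int W|d\Phi|^2$. In terms of the five one-forms these equations read
\begin{equation}
\begin{aligned}
 dw&=0, & \dv w&=-|w|^2,\\
 dk&=0, & \dv k&=-w\cdot k-2|s|^2-|e|^2-|b|^2,\\
 ds&=(2k-w)\wedge s,\qquad & \dv s&=-2k\cdot s-2\star(e\wedge b),\\
 de&=-k\wedge e, & \dv e&=(k-w)\cdot e-2(\star s)\cdot b,\\
 db&=-k\wedge b, & \dv b&=(k-w)\cdot b+2(\star s)\cdot e .
\end{aligned}\label{sys}
\end{equation}
The Gauss curvature of $h$ is
\begin{equation}
 \mathcal K=|d\Phi|^2+\dv k=-w\cdot k+|k|^2-|s|^2 . \label{gauss}
\end{equation}
These equations are unchanged when $h$ is multiplied by a constant. We shall use
\begin{equation}
 S=\sqrt{|w|^2+|d\Phi|^2},\qquad \epsilon=\frac{|d\Phi|}{|w|},\qquad
 \lambda=\frac1{|w|},
\end{equation}
with $\epsilon=\infty$ where $w=0$. By Eqs.~(\ref{acc}) and (\ref{prec}), $\alpha$
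and $\Omega_p$ are at most a constant, depending on $v$, times $S$.

\subsection{Weyl coordinates}\label{weyl}

Where $w\neq0$, $W$ and its conjugate $z$, defined by $dz=\star dW$, are local
coordinates. The remaining field equations are
\begin{equation}
 h=\mu^2(dW^2+dz^2),\quad \mu=\frac{e^\nu}{R},\quad
 \nu_W=W\left(|\Phi_W|^2-|\Phi_z|^2\right),\quad
 \nu_z=2W\,G(\Phi_W,\Phi_z). \label{nu}
\end{equation}
Thus $|d\nu|\le\epsilon^2|w|$. Since $|k|\le\epsilon|w|$ and $\lambda=W\mu$, we get
\begin{equation}
 |d\ln\mu|\le(\epsilon+\epsilon^2)|w|,\qquad
 \left|d\lambda-\frac{w}{|w|}\right|\le\epsilon+\epsilon^2 . \label{lip}
\end{equation}

The coordinate fields $\partial_W$ and $\partial_z$ are defined on all of
$\{w\ne0\}$, and they commute. Take a point $x_0$ with $W(x_0)=1$ and put
$\lambda_0=\lambda(x_0)$. Let $\Pi(W,z)$ be the point reached from $x_0$ by following
$\partial_z$ for parameter time $z$, and then $\pm\partial_W$ to the level $W>0$. As
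long as $\epsilon+\epsilon^2\le\beta$ on this path, Eq.~(\ref{lip}) gives
\begin{equation}
 |\ln(\mu/\lambda_0)|\le\beta\,(|z|+|\ln W|). \label{mu}
\end{equation}
The path then has finite length, and $\lambda$ stays between positive constants on
it. It cannot be stopped by a point of the edge at which $\lambda\to0$. On any
rectangle where it is defined, $\Pi$ is a local isometry from
$\mu^2(dW^2+dz^2)$ to $h$.

If $(W,z)$ are regarded as cylindrical coordinates on flat $\mathbb R^3$, with
gradient $\nabla$, then $\Phi$ is an axisymmetric harmonic map off the axis, and
\begin{equation}
 |\nabla\Phi|=\epsilon/W . \label{flat}
\end{equation}
The target is complete, simply connected and negatively curved. We use three
standard facts about maps from flat domains into such a target.
\begin{itemize}
\item[(H1)] For harmonic maps $\Phi,\Phi'$, the function $f=d_G(\Phi,\Phi')$ is
subharmonic. If $\Phi'$ is constant, then $\nabla^2(f^2)\ge2|\nabla\Phi|^2$
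\cite{sy}.
\item[(H2)] For a harmonic map, $|\nabla\Phi|^2$ is subharmonic \cite{es}.
\item[(H3)] A weakly harmonic map of finite energy and bounded image is smooth
\cite{hkw}. It is then analytic, because $G$ is analytic \cite{morrey}.
\end{itemize}

\section{Limits at horizons and at singularities}\label{lim}

\subsection{Behavior of $\vec\Omega_p$ at a non-degenerate horizon}

No field equations are needed here. Near a horizon point, $\ell$ is the distance to
$X=0$, so $\ell/X$ is smooth and positive. Eq.~(\ref{hor}) gives
$n=d\ell/\ell+O(1)$, while $k$ and $s$ are bounded. Hence
\begin{equation}
 \alpha=\frac{\gamma^2}{\ell}+O(1),\qquad
 \vec\Omega_p=\vec\alpha\times\vec v+O(1),\qquad
 \Omega_p=\frac{|2q-1|}{4q(1-q)\,\ell}+O(1). \label{law}
\end{equation}
This accounts, in any theory of gravity, for the divergence found at non-degenerate
horizons in Refs.~\cite{src,rjw,rjj,ic,cp} and for the exception $q=1/2$. The leading
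terms are those of a uniformly accelerated observer with a transverse drift in flat
space \cite{letaw}.

\subsection{Finite $\vec\Omega_p$ at the extremal Kerr horizon}

For Kerr, put $\rho^2=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2$ and
$\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. Then
\begin{equation}
 N^2=\frac{\rho^2\Delta}{\mathcal A},\quad
 R^2=\frac{\mathcal A\sin^2\theta}{\rho^2},\quad
 \omega=\frac{2Mar}{\mathcal A},\quad
 h=\rho^2\left(\frac{dr^2}{\Delta}+d\theta^2\right). \label{kerr}
\end{equation}
For $a=M$ the unit radial vector is $(r-M)\rho^{-1}\partial_r$. As $r\to M$ with
$0<\theta<\pi$, the orthonormal components of $n-k$ tend to
$\rho^{-1}\bigl(1,\partial_\theta\ln(\rho^2/\sin\theta)\bigr)$, and those of $s$ to
$(-M^2\sin\theta/\rho^3,0)$. Therefore
\begin{equation}
 \Omega_p^2\to\frac{\gamma^4}{M^2(1+\cos^2\theta)}
 \left[\left(v-\frac{(1+v^2)\sin\theta}{1+\cos^2\theta}\right)^2
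 +v^2\cot^2\theta\left(\frac{2+\sin^2\theta}{1+\cos^2\theta}\right)^2\right].
\end{equation}
On the equator, $\Omega_p\to(1-v+v^2)/[M(1-v^2)]$. The limit is finite for every
$q$, so the divergence stated in Ref.~\cite{src} does not occur for $a=M$. A
divergence is not necessary for a BH.

\subsection{Naked singularities that imitate a horizon}

Consider the Levi-Civita vacuum metrics, with $D=\delta^2-\delta+1$,
\begin{equation}
 g=-\ell^{2\delta/D}dt^2+\ell^{2(1-\delta)/D}d\phi^2+d\ell^2
 +\ell^{2\delta(\delta-1)/D}dz^2 . \label{lc}
\end{equation}
The Kretschmann scalar is $16\delta^2(\delta-1)^2/(D^3\ell^4)$. The edge $\ell=0$ is
a horizon for $\delta=1$ and a NS for $\delta\ne0,1$. We find
\begin{equation}
 P=\gamma^2v\,\frac{2\delta-1}{D}\,\frac{d\ell}{\ell},\qquad
 \alpha=\gamma^2\frac{|\delta+v^2(\delta-1)|}{D\ell},\qquad
 |Q_v|=\frac{|v(\delta-1)|}{D\ell}. \label{lcv}
\end{equation}
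The factor $(2\delta-1)/D$ equals $1$ for both $\delta=1$ and $\delta=2$. This
horizon and this NS give the same precession at every distance and every velocity.

There is also an asymptotically flat example. The Zipoy--Voorhees metric with
$\delta=2$ has $\omega=0$ and
\begin{equation}
 N=1-\frac{2m}{r},\quad R=\frac{r\sin\theta}{\sqrt N},\quad
 h=\frac{r^6N\,(dr^2+r^2N\,d\theta^2)}{(r^2N+m^2\sin^2\theta)^3},
\end{equation}
with a naked curvature singularity at $r=2m$, $0<\theta<\pi$ \cite{kh}. At fixed
$\theta$, the radial distance to it scales as $\ell_r\sim N^{3/2}$, and so does
$N/R$. The angular component of $n-k$ is $O(1/N)$. Hence
$\ell_r\Omega_p\to\gamma^2|v|$ in every direction $0<\theta<\pi$, just as in
Eq.~(\ref{law}). A divergence in all these directions is not sufficient for a BH.

\section{Distinguishing horizons from naked singularities using the residual
precession}\label{loc}

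In this section we show that a weak form of Eq.~(\ref{law}) forces the edge to be a
horizon.

\begin{theorem}\label{T1}
Let Eqs.~(\ref{metric}) and (\ref{maxw}) solve the Einstein--Maxwell equations, and
let $\Gamma$ be a relatively open subset of the edge. Fix non-zero velocities
$v,v'\in(-1,1)$ with $|v'|\neq|v|$. The following statements are equivalent, the
limits being taken on approach to each point of $\Gamma$.
\begin{itemize}
\item[(a)] Every point of $\Gamma$ is a horizon point.
\item[(b)] At velocity $v$,
\begin{equation}
 \liminf\,\ell\,\Omega_p>0,\qquad
 \frac{|\vec\Omega_p-\vec\alpha\times\vec v|}{\alpha}\to0, \label{test}
\end{equation}
and for the ZAMO, $\Omega_p/\alpha\to0$.
\item[(c)] At velocity $v$, $\liminf\ell\,\Omega_p>0$, and $\Omega_p/\alpha$ tends
to $0$, $|v|$, $|v'|$ at the velocities $0$, $v$, $v'$ respectively.
\end{itemize}
In vacuum, the ZAMO condition can be omitted from (b). When these statements hold,
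the metric and the Maxwell field extend analytically through a bifurcate Killing
horizon near each point of $\Gamma$.
\end{theorem}

Eq.~(\ref{law}) shows that (a) implies (b) and (c). We first reduce (c) to (b). We
then show that (b) implies $\epsilon\to0$, and use this to construct the horizon.

\subsection{From the moduli to the residual precession}

Assume (c), and put $S_0=|n|+|k|+|s|$. The ZAMO condition gives $s=o(S_0)$.
Eqs.~(\ref{acc}) and (\ref{prec}) then give
\begin{equation}
 \Omega_p^2-v^2\alpha^2=\gamma^2v^2\left[(1+v^2)|k|^2-2n\cdot k\right]+o(S_0^2),
\end{equation}
and likewise for $v'$. Both left sides are $o(S_0^2)$. Subtracting the two brackets,
we obtain $k=o(S_0)$. So $k$ and $s$ are $o(|n|)$, and
$\alpha=\gamma^2|n|(1+o(1))$. Eq.~(\ref{res}) now gives (b).

From here on we assume (b). The \emph{test velocities} are $0$ and $v$, or $v$
alone in vacuum. On approach to $\xi\in\Gamma$ we have, for some $0<c\le1$ and at
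each test velocity,
\begin{equation}
 \ell S\ge c,\qquad |Q|/S\to0 . \label{hyp}
\end{equation}

\subsection{Fields with small residual precession}

\begin{lemma}\label{L1}
Let $B_j$ be closed balls, compact in $\Sigma$, with centers $y_j$ and radii $r_j$.
Suppose that $r_jS\le1$ on $B_j$, and that $r_j\sup_{B_j}|Q|\to0$ at each test
velocity. Then $r_j|d\Phi|(y_j)\to0$.
\end{lemma}

\noindent\emph{Proof.} We first show that a $C^1$ solution of Eq.~(\ref{sys}) with
$Q=0$ at the test velocities has $d\Phi=0$. With two test velocities $s=k=0$, and
the equation for $\dv k$ gives $e=b=0$.

In vacuum with one test velocity, $s=vk$. The two equations for $s$ give
$w\wedge k=0$ and $\dv k=-2|k|^2$. The equation for $\dv k$ then gives
$w\cdot k=2(1-v^2)|k|^2$. On the open set where $k\neq0$ we thus have $w=c_0k$, with
$c_0=2(1-v^2)$. There, $\dv w=-|w|^2$ requires $2c_0=c_0^2$, which is impossible
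for $0<|v|<1$. So $k=s=0$.

Now suppose that the lemma fails along a subsequence, and rescale $h$ so that
$r_j=1$. Eq.~(\ref{gauss}) gives $|\mathcal K|\le3/2$, so the exponential map at
$y_j$ is a local diffeomorphism on the unit disc. Pull all fields back by it. The
resulting discs have bounded curvature and injectivity radius $1$ at the center. On
a ball of fixed size they therefore have harmonic coordinates in which the metrics
are uniformly positive and bounded in $C^{1,1/2}$ \cite{jk}.

Eq.~(\ref{sys}) is a first-order elliptic system whose unknowns and right sides are
bounded. Interior $L^p$ estimates bound the five one-forms in $C^{0,1/2}$, and
Schauder estimates then bound them in $C^{1,1/2}$ on a smaller ball. A subsequence
of the metrics and one-forms converges in $C^1$. The limit solves Eq.~(\ref{sys})
with $Q=0$ and has $d\Phi\neq0$ at the center. This is a contradiction.
\hfill$\square$

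\subsection{Decay of $\epsilon$ at the edge}

Lemma~\ref{L1} needs an upper bound on $S$, which Eq.~(\ref{hyp}) does not provide.
We obtain one by choosing the centers suitably.

\begin{lemma}\label{L2}
On approach to any $\xi\in\Gamma$, $\epsilon\to0$ and $\lambda\to0$.
\end{lemma}

\noindent\emph{Proof.} Fix $0<\epsilon_0\le1/2$. Call a point good if
$\epsilon\le\epsilon_0$, and bad otherwise. At good points, by Eq.~(\ref{lip}),
\begin{equation}
 1/S\le\lambda\le1.12/S,\qquad |d\lambda|\le2 . \label{good}
\end{equation}
Suppose that there is a sequence of bad points $x\to\xi$. Start at $y=x$. Whenever
there is a bad point $y'$ with $d(y,y')\le c/(4S(y))$ and $S(y')\ge2S(y)$, replace
$y$ by $y'$. The radii involved add up to at most $c/(2S(x))\le\ell(x)/2$. The
closed ball of radius $\ell(x)/2$ about $x$ is compact in $\Sigma$, so $S$ is bounded
on it and the process stops. At the final bad point $y$, every point within
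$c/(4S(y))$ at which $S\ge2S(y)$ is good.

Put $r_y=c/(16S(y))$. We claim that $S\le4S(y)$ within distance $r_y$ of $y$.
Otherwise, a minimizing geodesic from $y$ contains a segment of length at most $r_y$
on which $S\ge2S(y)$, with end values $2S(y)$ and $4S(y)$. All its points are good.
By Eq.~(\ref{good}), $\lambda$ falls along it by at least $(0.5-0.28)/S(y)$, and also
by at most $2r_y\le0.125/S(y)$. This is impossible, which proves the claim.

Thus $r_yS\le1$ on these balls. They approach $\xi$, so Eq.~(\ref{hyp}) and
Lemma~\ref{L1} give $r_y|d\Phi|(y)\to0$. But $y$ is bad, so
$r_y|d\Phi|(y)\ge c\,\epsilon_0/(16\sqrt{1+\epsilon_0^2})$. This contradiction shows
that $\epsilon\to0$. Since $S\ge c/\ell\to\infty$, also $\lambda\to0$.
\hfill$\square$

\subsection{Removal of a line singularity}

The next lemma is a form of the classical fact that a line in $\mathbb R^3$ has zero
capacity. We write $\mathcal C_A$ for the solid cylinder $W<A$, $|z|<A$.

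\begin{lemma}\label{L3}
Let $f,J\ge0$ be continuous and axisymmetric on $\mathcal C_A$ minus the axis, with
$\nabla^2f\ge J$ there in the sense of distributions. Suppose that
$f\le C(1+|\ln W|)$, and that $f/|\ln W|\to0$ as $W\to0$ for almost every $z$. Then
$\int J\varphi\le\int f\,\nabla^2\varphi$ for every smooth $\varphi\geq0$ with
compact support in $\mathcal C_A$. In particular, $f$ is subharmonic across the axis.
\end{lemma}

\noindent\emph{Proof.} Let $0\le\zeta\le1$ be smooth, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_j=\zeta(-j^{-1}\ln W)$. Since
$\ln W$ is harmonic, $|\nabla\zeta_j|\le C/(jW)$ and
$|\nabla^2\zeta_j|\le C/(jW)^2$. We have
\begin{equation}
 \int J\varphi\zeta_j\le\int f\left(\zeta_j\nabla^2\varphi
 +2\nabla\varphi\cdot\nabla\zeta_j+\varphi\nabla^2\zeta_j\right).
\end{equation}
The first term on the right tends to $\int f\nabla^2\varphi$, and the second is
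$O(e^{-j})$. The third is bounded by
$C\int dz\;j^{-2}\int_j^{2j}f(e^{-\tau},z)\,d\tau$, which tends to zero by dominated
convergence. Fatou's lemma on the left completes the proof. \hfill$\square$

\subsection{Construction of the horizon}

Let $\xi\in\Gamma$, and let $\beta\le1/100$ be a small absolute constant, to be fixed
below. By Lemma~\ref{L2}, there is a ball $B$ about $\xi$ in $\bar\Sigma$ with
$B\cap\partial\Sigma\subset\Gamma$ and with $\epsilon+\epsilon^2\le\beta$ on
$B\cap\Sigma$.

\emph{Step 1: a Weyl chart of sufficient size.} For small $L$, start at a point of
$\Sigma$ within $L/2$ of $\xi$ and follow $w/|w|$ for a length $L$. By
Eq.~(\ref{lip}), $\lambda$ increases at a rate of at least $0.99$, so the curve does
not meet the edge. Its end point $x_0$ satisfies
\begin{equation}
 d(x_0,\xi)\le1.5L<2\lambda_0,\qquad \lambda_0=\lambda(x_0). \label{close}
\end{equation}
Moreover $\lambda_0\to0$ as $L\to0$. Rescale $t$ so that $W(x_0)=1$, which does not
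change the five one-forms.

By Eq.~(\ref{mu}), the paths which define $\Pi$ on the rectangle $0<W<20$, $|z|<20$
are shorter than $50\lambda_0$. For small $L$ they stay well inside $B$, so $\Pi$
is defined on the whole rectangle. Each line of constant $z$ has finite length as
$W\to0$, and $\lambda=W\mu\to0$ along it. It therefore ends at a point of $\Gamma$,
and $\epsilon\to0$ along it.

\emph{Step 2: regularity of $\Phi$.} The rectangle is simply connected, so the
potentials exist on it. Put $f=d_G(\Phi,\Phi(1,0))$. Eq.~(\ref{flat}) gives
$f\le\beta(|z|+|\ln W|)$, and $f=o(|\ln W|)$ for every $z$. By (H1),
Lemma~\ref{L3} and the mean value inequality on unit balls, $f\le C\beta$ on
$\mathcal C_{19}$. In this step $C$ denotes absolute constants. Applying
Lemma~\ref{L3} to $f^2$, with $J=2|\nabla\Phi|^2$, we get
\begin{equation}
 \int_{\mathcal C_{18}}|\nabla\Phi|^2\le C\beta^2 .
\end{equation}
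Thus $\Phi$ is bounded and has finite energy. Since $\nabla\zeta_j\to0$ in $L^2$,
multiplying test functions by $\zeta_j$ shows that $\Phi$ is weakly harmonic across
the axis. By (H3) it is analytic in $\mathcal C_{18}$. By (H2),
$|\nabla\Phi|\le C\beta$ on $\mathcal C_{10}$, and Eq.~(\ref{nu}) gives
$|\nabla\ln\mu|\le C\beta$ there. We fix $\beta$ so small that
\begin{equation}
 \lambda_0/2\le\mu\le2\lambda_0\qquad\text{on }\mathcal C_{10}. \label{bilip}
\end{equation}

\emph{Step 3: the metric.} Being analytic and axisymmetric, $\Phi$ is an analytic
function of $(W^2,z)$, and $R>0$ at $W=0$. By Eq.~(\ref{twist}),
\begin{equation}
 \omega_W=-2WR^{-4}\Theta_z,\qquad \omega_z=2WR^{-4}\Theta_W .
\end{equation}
This and Eq.~(\ref{nu}) show that $\omega$ and $\nu$ are analytic in $(W^2,z)$, and
that they take constant values $\Omega_H$ and $\nu_0$ on $W=0$. As
$N=W\mu e^{-\nu}$, the metric has the form (\ref{hor}) with $X=W$,
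$\kappa=e^{-\nu_0}$ and analytic coefficients. By Eqs.~(\ref{kruskal}) and
(\ref{maxw}), both $g$ and $F$ extend analytically.

\emph{Step 4: the chart covers a neighborhood of $\xi$.} A path in $\Sigma$ from
$x_0$, of length less than $4\lambda_0$, lifts through $\Pi$. Indeed, by
Eq.~(\ref{bilip}) the lift stays in $W<9$, $|z|<8$, and $W$ has a positive minimum on
the path. By Eq.~(\ref{close}), there is a curve from $x_0$ that tends to $\xi$ and is
shorter than $3\lambda_0$. Its lift has finite length, and since $\xi\notin\Sigma$
it converges to a point $(0,z_*)$.

Any point of $\Sigma$ within a small distance $\eta$ of $\xi$ can be joined to a
late point of this curve by a path shorter than $2\eta$. Lifting that path, we see
that the image of each half-disc about $(0,z_*)$ contains all points of $\Sigma$
sufficiently near $\xi$.

Finally, $\Pi(W,z)=\Pi(W',z')$ implies $W=W'$, and following $\partial_W$ then gives
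$\Pi(1,z)=\Pi(1,z')$. The curve $z\mapsto\Pi(1,z)$ is an immersion, so $z=z'$ when
both are near $z_*$. Hence $\Pi$ is injective on a small half-disc, and $\xi$ is a
horizon point. This proves Theorem~\ref{T1}. \hfill$\square$

\subsection{Sharpness of the criterion}

Four examples limit how far the theorem can be weakened.
\begin{itemize}
\item[(i)] The accelerometer is needed, since the metrics (\ref{lc}) with $\delta=1$
and $\delta=2$ have identical precession.
\item[(ii)] The limit $0$ in Eq.~(\ref{test}) cannot be replaced by a positive
tolerance. By Eq.~(\ref{lcv}), the singular metrics with $\delta$ close to $1$ would
pass.
\item[(iii)] The velocity $v'$ in (c) is needed. For $\delta=(1+v^2)/(3+v^2)$,
Eq.~(\ref{lcv}) gives the horizon value of $\Omega_p/\alpha$ at the velocities $0$
and $\pm v$.
\item[(iv)] Some field equations are needed. The metric
$-\ell^2dt^2+d\phi^2+d\ell^2+\ell^2dz^2$ has scalar curvature $-2/\ell^2$, yet it has
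the same precession and acceleration as the horizon $\delta=1$.
\end{itemize}

\section{Distinguishing Kerr black holes from all other isolated vacuum
fields}\label{glob}

Theorem~\ref{T1} does not address the poles of a horizon, or an extremal horizon,
which lies at infinite distance. In this section we cover both by a global test in
vacuum. There
\begin{equation}
 \epsilon=\frac{\sqrt{|k|^2+|s|^2}}{|n+k|},
\end{equation}
so $\epsilon$ and $w$ are determined on each orbit by the readings of the ZAMO and of
one moving observer.

A regular axis point is one at which the spacetime is smooth, $\partial_\phi=0$ and
$\partial_t$ is timelike. Near it, $(W,z)$ are coordinates on a half-disc, and
$\ln N$, $\ln\mu$ and $s$ are bounded. By asymptotic flatness we mean the following.
On some region of $\Sigma$, $(W,z)$ are coordinates with range $W>0$,
$\varrho=\sqrt{W^2+z^2}>\varrho_0$. This region borders a regular axis at $W=0$, and
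\begin{equation}
 N\to1,\quad \mu\to1,\quad \omega\to0,\quad \varrho|s|\to0
 \qquad\text{uniformly as }\varrho\to\infty . \label{af}
\end{equation}
Let $I_\pm$ be the connected components of the regular axis which reach
$z=\pm\infty$. We make no assumption on the topology of $\Sigma$ or on the rest of
its edge.

\begin{theorem}\label{T2}
Let Eq.~(\ref{metric}) be an asymptotically flat vacuum metric, and fix
$0<|v|<1$. Apart from the omitted axis, it is the exterior of a Kerr BH with
$|a|\le M$, or Minkowski spacetime, if and only if
\begin{itemize}
\item[(i)] $\Omega_p\to\infty$, at velocity $v$, at every point of the edge;
\item[(ii)] $\epsilon$ is bounded on $\Sigma$;
\item[(iii)] $\epsilon\to0$ along all but finitely many of those integral curves of
$-w$ which do not end on $I_\pm$.
\end{itemize}
\end{theorem}

Condition (i) holds automatically on a regular axis, where $|k|\sim1/R$.

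\subsection{The test in the Kerr spacetime}

In Minkowski spacetime $\epsilon=1$, $\Omega_p=\gamma^2|v|/R$ and (iii) is empty.
In Kerr, $W=\sqrt\Delta\sin\theta$ and $z=(r-M)\cos\theta$, so that
\begin{equation}
 w=\frac{r-M}{\Delta}\,dr+\cot\theta\,d\theta,\qquad
 |w|^2=\frac1{\rho^2}\left(\frac{M^2-a^2}{\Delta}+\frac1{\sin^2\theta}\right).
 \label{wk}
\end{equation}
Let $|a|\le M$. Then $|w|\ge1/\rho$ in the exterior. From Eq.~(\ref{kerr}), the
norms of $k-\cot\theta\,d\theta$ and of $s$ are $O(1/\rho)$, uniformly in the
exterior. For $s$ we use that $\partial_\theta\omega$ contains a factor $\Delta$.
This gives (ii), and also $\Omega_p=\gamma^2|v||w|+O(1/\rho)$.

The edge consists of the axis and, if $|a|<M$, the surface $\Delta=0$. On both,
$|w|\to\infty$, which gives (i). The integral curves of $-w$ are the lines of
constant $z$. Those with $|z|>\sqrt{M^2-a^2}$ end on $I_\pm$. Those with
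$|z|<\sqrt{M^2-a^2}$ end at horizon points, where $\epsilon\to0$. At most two lines
remain, so (iii) holds.

For $|a|>M$, Eq.~(\ref{wk}) shows that $w$ vanishes precisely at $r=M$,
$\theta=\pi/2$. Condition (ii) thus fails on a regular orbit, where all accelerations
are finite. Within the Kerr family, the existence of an orbit with $n+k=0$ is
equivalent to a NS, for every value of the spin. This is the radius at which sharp
features were found for near-extremal NSs in Ref.~\cite{src}.

\subsection{The test implies the Kerr geometry}

Assume (i)--(iii). By (ii), $w$ has no zeros and $\Omega_p\le C|w|$. By (i),
$\lambda\to0$ on the whole edge. The map $\Pi$ of Sec.~\ref{weyl} is therefore
defined on the entire half-plane $W>0$. It is a local isometry from the complete
metric $(dW^2+dz^2)/W^2$ to $|w|^2h$, and hence a covering of $\Sigma$.

A deck transformation preserves $W$, $\partial_W$ and $\partial_z$, so it is a
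translation in $z$. A non-trivial one would close all integral curves of
$\partial_z$, whereas those in the asymptotic region with $W>\varrho_0$ are not
closed. So $(W,z)$ are global coordinates on $\Sigma$.

If $I_+\ne I_-$, these components are disjoint open half-lines of $W=0$. After a
shift of $z$, they are $\pm z>\sigma$ for some $\sigma\ge0$. If $I_+=I_-$, put
$\sigma=0$. Since $|\nabla Y|=R^2\mu|s|$, the twist potential takes constant values
$Y_\pm$ on $I_\pm$, with $Y-Y_\pm=O(W^3)$ locally. Let $\Phi_\pm$ be the maps with
$R=W$ and $Y=Y_\pm$. Then
\begin{equation}
 d_G(\Phi,\Phi_\pm)\le|\ln N|+|Y-Y_\pm|/W^2 . \label{cmp}
\end{equation}
The right side is locally bounded near $I_\pm$. It tends to zero as
$\varrho\to\infty$ in $\pm z\ge0$, as one sees from Eq.~(\ref{af}) by integrating
$\nabla Y$ along arcs of constant $\varrho$ from the axis.

For Kerr, the jump of $Y$ between the two half-axes is $4aM$, up to a sign fixed by
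the orientation. Choose the product $j_0=aM$ to match $Y_+-Y_-$, and put
\begin{equation}
 M^2=\tfrac12\left(\sigma^2+\sqrt{\sigma^4+4j_0^2}\right),
\end{equation}
so that $M^2-a^2=\sigma^2$. If $\sigma=j_0=0$, take Minkowski spacetime. Let
$\Phi_K$ be the corresponding map, with its twist potential equal to $Y_\pm$ on the
half-axes, and put $f=d_G(\Phi,\Phi_K)$.

Both maps satisfy (ii), so Eq.~(\ref{flat}) gives $f\le C(1+|\ln W|)$ on bounded
sets. For $|z|>\sigma$, $f$ stays bounded as $W\to0$, by Eq.~(\ref{cmp}) applied to
both maps. For all but finitely many $|z|<\sigma$, (iii) gives $f=o(|\ln W|)$. By
(H1) and Lemma~\ref{L3}, $f$ is subharmonic on all of $\mathbb R^3$. It is
non-negative, and by Eq.~(\ref{cmp}) it tends to zero at infinity. Hence $f=0$.

Thus $\Phi=\Phi_K$. Eqs.~(\ref{twist}) and (\ref{nu}) determine $\omega$ and $\nu$
up to constants, which Eq.~(\ref{af}) fixes. This proves Theorem~\ref{T2}.
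\hfill$\square$

\section{Conclusion}\label{con}

The divergence of the precession frequency does not by itself identify a BH. It is
absent for extremal Kerr and present for a Zipoy--Voorhees NS. The extension
suggested in Ref.~\cite{src} does hold once the gyroscope is compared with an
accelerometer. In vacuum, one family of observers with any fixed $q\neq1/2$ decides
whether an open piece of the edge is a regular non-degenerate horizon. In
electrovacuum it is enough to add the ZAMO. If only the moduli are measured, the test
is that $\Omega_p$ grow at least as fast as $1/\ell$ and that
$\Omega_p/\alpha\to|2q-1|$ for the ZAMO and for two other speeds. For an isolated
vacuum field, the same instruments decide whether the object is a Kerr BH with
$|a|\le M$.

Like the original proposal, these tests are thought experiments, since confirming a
non-degenerate horizon requires observers of unbounded acceleration. We have not
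treated a cosmological constant or other matter fields at the edge. Eq.~(\ref{law})
remains necessary in those cases, but its sufficiency has to be examined for each
set of field equations.

\begin{thebibliography}{99}
\bibitem{ckj} C. Chakraborty, P. Kocherlakota, P. S. Joshi, {\it Phys. Rev. D}
{\bf 95}, 044006 (2017)
\bibitem{src} C. Chakraborty, P. Kocherlakota, M. Patil, S. Bhattacharyya,
P. S. Joshi, A. Kr\'olak, {\it Phys. Rev. D} {\bf 95}, 084024 (2017),
arXiv:1611.08808
\bibitem{rjw} M. Rizwan, M. Jamil, A. Wang, arXiv:1802.04301 (2018)
\bibitem{rjj} M. Rizwan, M. Jamil, K. Jusufi, arXiv:1812.01331 (2018)
\bibitem{ic} K. Iyer, C. Chakraborty, arXiv:2505.01367 (2025)
\bibitem{zahra} T. Zahra et al., arXiv:2505.06443 (2025)
\bibitem{cp} A. K. Chatterjee, P. Pradhan, arXiv:2602.18972 (2026)
\bibitem{mn} P. Majumder, K. R. Nayak, {\it Gyroscopic precession in the vicinity of
a static black hole's event horizon} (2023)
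\bibitem{hkwx1} Q. Han, M. Khuri, G. Weinstein, J. Xiong, arXiv:2608.23325 (2026)
\bibitem{hkwx2} Q. Han, M. Khuri, G. Weinstein, J. Xiong, arXiv:2609.11140 (2026)
\bibitem{hlz} Y. Huang, J. Li, X.-P. Zhu, arXiv:2611.03766 (2026)
\bibitem{hllz} Y. Huang, J. Li, J. Li, X.-P. Zhu, arXiv:2611.16853 (2026)
\bibitem{iv} B. R. Iyer, C. V. Vishveshwara, {\it Phys. Rev. D} {\bf 48}, 5706 (1993)
\bibitem{bcj} D. Bini, P. Carini, R. T. Jantzen, {\it Int. J. Mod. Phys. D} {\bf 6},
143 (1997), arXiv:gr-qc/0106014
\bibitem{wein} G. Weinstein, {\it Commun. Partial Differ. Equ.} {\bf 21}, 1389
(1996), arXiv:gr-qc/9412036
\bibitem{and} M. T. Anderson, {\it Ann. Henri Poincar\'e} {\bf 1}, 977 (2000)
\bibitem{per} G. Perelman, arXiv:math/0211159 (2002)
\bibitem{maz} P. O. Mazur, {\it J. Phys. A} {\bf 15}, 3173 (1982)
\bibitem{cl} P. T. Chru\'sciel, K. Lake, {\it Class. Quantum Grav.} {\bf 21}, S153
(2004)
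\bibitem{carter} B. Carter, in {\it Black Holes}, edited by C. DeWitt and
B. S. DeWitt, Gordon and Breach (1973)
\bibitem{mmv} A. J. M. Medved, D. Martin, M. Visser, {\it Phys. Rev. D} {\bf 70},
024009 (2004)
\bibitem{sy} R. Schoen, S.-T. Yau, {\it Topology} {\bf 18}, 361 (1979)
\bibitem{es} J. Eells, J. H. Sampson, {\it Amer. J. Math.} {\bf 86}, 109 (1964)
\bibitem{hkw} S. Hildebrandt, H. Kaul, K.-O. Widman, {\it Acta Math.} {\bf 138}, 1
(1977)
\bibitem{morrey} C. B. Morrey, {\it Amer. J. Math.} {\bf 80}, 198 (1958)
\bibitem{letaw} J. R. Letaw, {\it Phys. Rev. D} {\bf 23}, 1709 (1981)
\bibitem{kh} H. Kodama, W. Hikida, {\it Class. Quantum Grav.} {\bf 20}, 5121 (2003)
\bibitem{jk} J. Jost, H. Karcher, {\it Manuscripta Math.} {\bf 40}, 27 (1982)
\end{thebibliography}
\end{document}
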